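\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\cD{{\mathcal D}}
\newcommand\cT{{\mathcal T}}

\title{Four-Coloring Planar Graphs in Parallel with Linear Work}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every planar graph has a 4-coloring, and Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, and Thorup recently showed that one can be found in $O(n)$ time on a word RAM. We show that linear work also suffices in parallel: a plane graph can be 4-colored deterministically in $O(\log^2 n)$ time with $O(n)$ work on a CREW PRAM. The same algorithm runs in $O(n)$ time on a pointer machine, which has neither arithmetic nor random access.

The algorithm rests on two combinatorial facts. First, Kempe changes can be shared between all levels of the recursion, so that $O(\log n)$ of them suffice for the entire coloring. Second, if $b$ vertices must keep their colors, then all but $O(b)$ of the reducible configurations still have an improving Kempe change. The second fact lets us do nearly all of the coloring independently in pieces of polylogarithmic size.
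\end{abstract}

\section{Introduction}

The Four Color Theorem (4CT) of Appel and Haken \cite{AH1,AH2} says that every loopless planar graph can be colored with four colors. For three decades the fastest way to find such a coloring was the quadratic algorithm of Robertson, Sanders, Seymour, and Thomas \cite{RSST}. In 2026, Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, and Thorup reduced the time to $O(n\log n)$ \cite{nearlinear}, and then to $O(n)$ on a word RAM \cite{linear}.

These algorithms are sequential. With five colors, linear work and polylogarithmic time have been available since the 1980s \cite{HCD}. For four colors, membership in NC has been raised as a possibility \cite{Mulmuley}, but we know of no published parallel algorithm, even with polynomial work. We prove the following.

\begin{theorem}\label{thm:parallel}
A plane graph of order $n$ can be 4-colored deterministically in $O(\log^2 n)$ time with $O(n)$ work on a CREW PRAM.
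\end{theorem}

The PRAM has concurrent reads and exclusive writes. Its words have $\Theta(\log n)$ bits, and its instructions are those of \cite{linear}: addressing, conditional jumps, addition, bitwise Boolean operations, and shifts. A planar graph can be embedded in linear sequential time \cite{HT}, so running Theorem~\ref{thm:parallel} on one processor gives the main theorem of \cite{linear}. On one processor, however, we can dispense with the word RAM.

\begin{theorem}\label{thm:pointer}
A plane graph of order $n$ can be 4-colored deterministically in $O(n)$ time on a pointer machine.
\end{theorem}

We mean the pure model \cite{Schonhage}. A record holds a constant number of pointers and bits. One step creates a record, or reads, compares, or changes a pointer or a bit. The best previous running time without word operations and table addressing was the $O(n\log n)$ of \cite{nearlinear}.

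In both theorems the input includes the cyclic order of the edges around each vertex. If it does not, an embedding can be found in $O(\log n)$ time on a CRCW PRAM \cite{RR}, hence in $O(\log^2n)$ time on a CREW PRAM, with $n\log^{O(1)}n$ work. So the time bound of Theorem~\ref{thm:parallel} holds for abstract planar graphs, but we prove the work bound only for embedded ones. Throughout, $n$ is sufficiently large and logarithms are binary.

\subsection{Graph theoretic foundations}

A \emph{coloring} is a proper coloring with four colors. A \emph{triangulation} is a simple graph on the sphere whose faces are all triangles. A cycle in it is \emph{obstructing} if it has length at most 4 and a vertex on each side, or length 5 and at least two vertices on each side. Two subgraphs \emph{touch} if they share a vertex or are joined by an edge.

\paragraph{Kempe changes.}
A \emph{pairing} $\theta$ is one of the three partitions of the colors into two pairs. Each pair induces a subgraph of a colored graph, and the components of these two subgraphs are the \emph{$\theta$-chains}. A \emph{Kempe change} picks a pairing $\theta$ and swaps the two colors on any set of $\theta$-chains.

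\paragraph{Reducible discs.}
A \emph{disc} is a simple plane graph $K$ whose inner faces are triangles and whose outer face is bounded by a chordless cycle $R$, the \emph{ring}, with at least one vertex inside. Every inner face of a disc has an inner vertex.

A coloring $\psi$ of $R$ is \emph{$0$-extendible} if it extends to $K$. It is \emph{$i$-extendible} if it is $(i-1)$-extendible, or if the following holds: for every plane graph with $R$ as a facial cycle, and every coloring of that graph extending $\psi$, some Kempe change makes the coloring of $R$ $(i-1)$-extendible. The least such $i$, possibly $\infty$, is the \emph{level} of $\psi$. Permuting the colors does not affect the level. A Kempe change that lowers the level is \emph{improving}. The disc is \emph{reducible} if every coloring of $R$ has finite level.

An \emph{occurrence} of $K$ in a triangulation $G$ maps the vertices, edges, and inner faces of $K$ to vertices, edges, and faces of $G$, and maps the open disc inside $R$ homeomorphically onto its image. The ring goes to the closed walk around this image, which may repeat vertices and edges. In the terminology of \cite{nearlinear,linear}, the free completion of a D-reducible configuration is a reducible disc, and an induced copy of the configuration gives an occurrence of that disc.

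\subsection{Previous work}

Like \cite{linear}, we depend on the computer-assisted structure theorem of \cite{nearlinear}. We need only its existential part.

\begin{theorem}[\cite{nearlinear}; see {\cite[Theorem 3]{linear}}]\label{thm:structure}
There are a constant $\alpha>0$ and a finite set $\cD$ of reducible discs, with rings of length at most $18$, such that every triangulation of sufficiently large order $m$ has
\begin{itemize}
\item[(a)] at least $\alpha m$ occurrences of discs from $\cD$ whose sets of inner vertices are pairwise non-touching, or
\item[(b)] at least $\alpha m$ pairwise non-touching obstructing cycles.
\end{itemize}
The inner vertices in (a) and the vertices of the cycles in (b) have degree at most $12$.
\end{theorem}

In case (a), the algorithm of \cite{nearlinear} removes the inner vertices and colors the rest recursively. A random Kempe change is improving for each ring with constant probability, and a failure does no lasting harm because every ring coloring has bounded level. So $O(\log n)$ changes allow all the discs to be filled. The changes are derandomized by conditional expectations, one chain at a time. In \cite{linear}, each change is simulated in $O(n/\log n)$ time, using a recursive $r$-division and tables. The main difficulty there is to pass the counters for the conditional expectations between regions.

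This scheme has $O(\log n)$ levels of recursion with $O(\log n)$ Kempe changes each, and every change is a connectivity computation. A direct parallelization therefore points to $O(\log^3 n)$ time. It is noted in \cite{nearlinear} that 4-coloring needs $\Omega(n)$ rounds in the distributed LOCAL model \cite{CM}. That bound does not apply to shared memory.

\subsection{Our contribution: linear work in polylogarithmic time}

We keep two ideas from \cite{nearlinear,linear}: one Kempe change can improve a constant fraction of the rings, and planar subproblems of logarithmic size can be tabulated. We add the following.

\paragraph{Local reductions.}
We turn both cases of Theorem~\ref{thm:structure} into replacements of constant size (Section~\ref{sec:hierarchy}). The recursion becomes a hierarchy in the style of Kirkpatrick \cite{Kirkpatrick}, in which each replacement depends on only a constant number of others.

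\paragraph{Sharing Kempe changes.}
We do not wait for one level of the recursion to be completely colored. A replacement is undone as soon as those above it have been undone, as in the selective refinement of meshes \cite{Puppo}. The current graph then mixes all levels, and one Kempe change serves all of them. With suitable weights, $O(\log n)$ changes suffice in total (Lemma~\ref{lem:phases}). This gives the time bound.

\paragraph{Frozen vertices.}
Kempe chains can be long, but few rings need the long ones. We show that if $b$ vertices must keep their colors, then only $O(b)$ rings are left without an improving change (Lemma~\ref{lem:frozen}).

\paragraph{The challenge.}
It remains to make the work linear. We cut the graph into pieces of polylogarithmic size, freeze their boundaries, and process each piece on its own. This leaves only $n/\log^c n$ replacements to be undone, for a constant $c$ as large as we like. These are so few that we can choose each remaining Kempe change by exhaustive search in a small sample space, and no counters have to be passed (Section~\ref{sec:work}).

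\paragraph{What remains open.}
We do not know whether the time can be reduced to $O(\log n)$. We also do not obtain linear work without tabulation: the pointer machine still solves identical small subproblems only once.

\section{Basics}\label{sec:basics}

\subsection{One cost measure for both models}

A \emph{pass of size $m$} is one of the following computations on a constant number of arrays, each of length at most $m$:
\begin{itemize}
\item[(P1)] one parallel step in which at most $m$ processors each perform $O(1)$ word operations, reads, and exclusive writes in these arrays;
\item[(P2)] prefix sums;
\item[(P3)] ranking of disjoint linked lists;
\item[(P4)] finding the components of a planar graph.
\end{itemize}
Each takes $O(m)$ work. The time is $O(1)$ for (P1), $O(\log n)$ for (P2) and (P3) \cite{JaJa}, and $O(\log n\log^*n)$ for (P4) \cite{Hagerup}. We use (P4) only to prepare the input.

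A pass of size $m$ has \emph{cost} $m$. Note that this charges for the whole of every array that is accessed. Any PRAM operation outside a pass is called \emph{general} and has cost $\log n$. The work of an algorithm is at most a constant times its cost. The next lemma uses the batching technique of \cite{Schonhage,BGKRTW}.

\begin{lemma}\label{lem:pointer}
An algorithm with $\log^{O(1)}n$ passes and total cost $O(n)$ can be simulated in $O(n)$ time on a pointer machine.
\end{lemma}

\begin{proof}
Write each word as $O(1)$ digits of $\lfloor\frac14\log n\rfloor$ bits. A digit is a pointer to a leaf of a complete binary tree whose leaves are linked in increasing order. We can then increment a word and test two words for equality in constant time. With a bucket at every leaf, we can radix sort $m$ records in $O(m+n^{1/4})$ time. An array is a linked list whose entries store their indices, with a binary search trie on top. A general operation is done bit by bit in $O(\log n)$ time.

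In (P1), a batch of reads or writes is served by sorting the requests by index and merging them with the array. A word operation reduces to $O(1)$ operations on pairs of digits. A batch of these is served by sorting the pairs and merging them with a precomputed list of the results for all of the at most $\sqrt n$ pairs. So (P1) takes $O(m+\sqrt n)$ time. The usual tree algorithm implements (P2) by $O(\log n)$ passes of type (P1) of total size $O(m)$. For (P3) and (P4), we convert indices into pointers by a batch of reads, and then traverse the lists or search the graph. The total time is $O(n)+\sqrt n\log^{O(1)}n=O(n)$.
\end{proof}

So Theorems~\ref{thm:parallel} and~\ref{thm:pointer} both follow from one algorithm with $\log^{O(1)}n$ passes, cost $O(n)$, and parallel time $O(\log^2 n)$.

We use general operations for standard subroutines. On $m\le N$ items, sorting, list ranking, and the Euler tour technique \cite{JaJa}, as well as finding the components of a graph \cite{CHL}, take $O(\log N)$ time with $O(m)$ processors.

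\subsection{Packing and tabulation}

Let $\log n\le N\le\log^{O(1)}n$. A \emph{local routine} is a deterministic CREW algorithm that, on an input of $s\le N$ numbers, uses $s\log^{O(1)}N$ processors and $\log^{O(1)}N$ steps, and in which all numbers and addresses have $O(\log N)$ bits. An array of such numbers is \emph{packed} if it is stored with $B=\Theta(\log n/\log N)$ entries per word. Packing and unpacking, by shifts and prefix sums, have cost linear in the number of entries and take $O(\log n)$ time.

We need a constant number of tables, each indexed by $O(1)$ packed words. We choose the constant in $B$ so small that an index has at most $\frac12\log n$ bits. Every table entry will be computable by one processor in $O(\log^2 n)$ time. So the tables are built in $O(\log^2n)$ time at cost $\sqrt n\log^{O(1)}n$. Their lengths add only $\sqrt n\log^{O(1)}n$ to the total cost of all passes, and we ignore them from now on.

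The following lemma combines packed sorting \cite{AlbersHagerup} with the simulation of a PRAM by sorting, as in \cite{Chiang}.

\begin{lemma}\label{lem:packing}
For every local routine there is a constant $a\ge1$ with the following property. Given $q$ packed inputs with $S$ entries in total, we can compute the $q$ packed outputs in $O(\log n)$ time at cost $O((S/\log n+q)\log^aN)$.
\end{lemma}

\begin{proof}
For an input of size $s$, keep a packed list with one record for each processor and one for each memory cell used so far. We pad it in advance to a fixed length $s\log^{O(1)}N$. To simulate a read, sort the requests together with the cells by address, copy the contents of each cell to the requests that follow it, and sort back. A write is similar. All other instructions act on one record at a time.

An operation on single records takes one look-up per word. The copying takes $O(\log N)$ look-ups per word, by doubling. To sort, we first sort each word by a look-up. We then run Batcher's sorting network on the words, replacing each comparator by a look-up that merges two sorted words and returns the lower and upper halves. This sorts the list \cite[Section 5.3.4, Exercise 38]{Knuth} with $O(\log^2N)$ look-ups per word.

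After the lists have been laid out by prefix sums, all $q$ simulations run together in $\log^{O(1)}N=o(\log n)$ passes of type (P1). Each has size $O(q)+(S/B)\log^{O(1)}N$.
\end{proof}

Since $\log^aN=o(\log n)$, running a local routine once on unpacked inputs costs only $O(S+q\log^a N)$.

\subsection{Divisions}

We need only a weak form of the divisions of Frederickson \cite{Frederickson}, and we can afford a polylogarithmic overhead in computing them. Appendix~\ref{app:division} derives the following from known techniques.

\begin{lemma}\label{lem:division}
Given a plane graph with $m\le N$ vertices and maximum degree at most $3$, and an integer $k$ with $2\le k\le N$, we can partition the vertices into sets of size $k^{O(1)}$ so that $O(m/k)$ edges join different sets. This takes $O(\log N\log k)$ time with $O(m)$ processors. All hidden constants are absolute.
\end{lemma}

We apply the lemma to subgraphs of the duals of triangulations, so it partitions sets of faces.

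\section{A hierarchy of local reductions}\label{sec:hierarchy}

\paragraph{Triangulating the input.}
Add a vertex adjacent to one vertex of each component. In each face, with boundary walk $v_1,\ldots,v_d$, add a cycle $u_1,\ldots,u_d$, join $u_i$ to $v_i$ and $v_{i+1}$, and join all the $u_i$ to a new central vertex. This takes $O(1)$ passes of size $O(n)$ and gives a triangulation $G_0$ of order $O(n)$ that contains the input. From now on $n$ is the order of $G_0$. We store a triangulation as an array of oriented faces, each with its three vertices and three neighboring faces.

\paragraph{Tiles.}
Let $G$ and $G'$ be triangulations drawn on the same sphere, with a common subgraph $J$. The faces of $J$, which are connected open sets, are called \emph{tiles}. Vertices and edges in a tile are \emph{inner}, and those of $J$ around it form its \emph{boundary}. The faces of $G$ in a tile are its \emph{fine} faces, and the faces of $G'$ in it are its \emph{coarse} faces. We regard the inner vertices of $G$ as distinct from those of $G'$.

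A tile is \emph{plain} if every coloring of its coarse faces agrees on the boundary with some coloring of its fine faces. In particular, a face of $J$ that is a face of both $G$ and $G'$ is a plain tile. A \emph{Kempe tile} is one whose fine faces form an occurrence of a reducible disc with a ring of length at most 18.

\begin{lemma}\label{lem:step}
There are constants $\varepsilon>0$, $D\ge2$, and $m_0$ with the following property. Given a triangulation $G$ of order $m\ge m_0$, we can use $O(1)$ passes of size $O(m)$ and of types (P1)--(P3) to compute a triangulation $G'$ of order at most $(1-\varepsilon)m$ and a common subgraph, such that every tile is plain or a Kempe tile and has at most $D$ fine and $D$ coarse faces.
\end{lemma}

The paper \cite{nearlinear} has its own linear-time treatment of obstructing cycles. For a local one, we use the following form of Birkhoff's analysis of short rings \cite{Birkhoff}. A proof is included in Appendix~\ref{app:birkhoff}.

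\begin{lemma}\label{lem:birkhoff}
Let $K$ be a disc with a ring of length at most $5$. Then $K$ is reducible, or the ring has length $5$ and every coloring of it with three colors extends to $K$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We will choose $D$ large, and then a constant $\Delta\ge\max\{12,D,24/\alpha\}$. A vertex is \emph{light} if its degree is at most $\Delta$, and \emph{heavy} otherwise. We define three kinds of \emph{moves}. Each changes $G$ inside one tile with at most $D$ fine faces and lowers the number of vertices.

\medskip\noindent\emph{Deletion moves.}
Take an occurrence of a reducible disc with a ring of length at most 18 and with light inner vertices. Let $v$ be an inner vertex with at most two heavy neighbors. The neighbors of $v$ form a cycle $C$. Call a vertex of $C$ an \emph{ear} if it is not incident with a chord of $C$. We delete $v$ and triangulate the resulting face by a fan from an ear $u$. This creates no parallel edge, and the occurrence becomes a Kempe tile.

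We choose a light ear if there is one. Otherwise $C$ has a chord $xy$, since it has a light vertex. The chords of $C$ do not cross, so each of the two arcs of $C$ strictly between $x$ and $y$ contains an ear. These ears must be the two heavy neighbors $u$ and $w$ of $v$, and we take either as the center of the fan. The triangle $vxy$ separates $u$ from $w$. So in all cases:
\begin{itemize}
\item[($*$)] every new edge has a light end, or all common neighbors of its ends are equal or adjacent to $v$.
\end{itemize}
The choice of ear only requires inspecting the neighborhoods of light vertices.

\medskip\noindent\emph{Wheel moves.}
Take a disc in $G$ bounded by a 5-cycle, with light vertices only and at least two inner vertices, such that every coloring of the cycle with three colors extends to it. Replace the inner vertices by a single vertex adjacent to the whole cycle. The tile is plain.

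\medskip\noindent\emph{Annulus moves.}
These are finite-state replacements of a familiar kind (compare \cite{BH}). Let $C_0,C,C',C_1$ be disjoint cycles of length at most 5, nested in this order, such that all vertices of the closed annulus between $C_0$ and $C_1$ are light. Number the vertices of each cycle in the same rotational direction. The \emph{signature} of $C$ consists of its length, its chords on the side of $C_0$, and the set of pairs of colorings of $C_0$ and $C$ that extend to the part of $G$ between them. For fixed $C_0$, the number of signatures is at most an absolute constant $\sigma$.

If $C$ and $C'$ have the same signature, delete everything between them and identify them according to the numbering. A pair of parallel edges could only come from a chord of $C$ on the side of $C_0$ and the same chord of $C'$ on the side of $C_1$. Then $C'$ would have this chord on both sides in $G$, which is impossible. The annulus between $C_0$ and $C_1$ is a plain tile. Indeed, given a coloring of the shortened annulus, keep the colors on $C_0$ and from $C'$ to $C_1$. They extend to the part between $C_0$ and $C'$, because the signatures are equal.

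\medskip\noindent\emph{There are $\Omega(m)$ moves.}
Apply Theorem~\ref{thm:structure}, with $D$ at least the number of faces of every disc in $\cD$. In case (a), pick an inner vertex $v$ in each occurrence. There are at most $6m/\Delta$ heavy vertices. A simple bipartite planar graph has at most twice as many edges as vertices, so at most $12m/\Delta\le\alpha m/2$ of the picked vertices have three or more heavy neighbors. The others give deletion moves.

In case (b), the $b\ge\alpha m$ cycles cut the sphere into regions, which are the nodes of a tree with $b$ edges. Put $\mu=\sigma+2$. Suppose the tree has fewer than $b/(8\mu)$ leaves. Then at least $b-b/(4\mu)$ nodes have degree 2, and they form at most $b/(4\mu)$ maximal paths. These contain at least $b/(2\mu)$ disjoint paths of $\mu$ nodes. So in any case we have at least $b/(8\mu)$ disjoint sets, each a leaf region or an annulus made of $\mu$ consecutive regions. Since $G$ has fewer than $2m$ faces, at least half of these sets have at most $32\mu/\alpha$ faces. We take $D\ge32\mu/\alpha$. All vertices of these small sets are then light.

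A small annulus has $\sigma+1$ of the cycles in its interior, so it gives an annulus move. Consider a small leaf region. If its boundary has a chord inside it, the chord splits it into two regions with shorter boundaries, one of which contains a vertex. Repeating this, we reach a disc that has a ring of length at most 4, or a ring of length 5 and at least two inner vertices. By Lemma~\ref{lem:birkhoff} it gives a deletion move or a wheel move.

\medskip\noindent\emph{Making many moves at once.}
The \emph{core} of a move is the set of light vertices in its tile or on its boundary. It includes all inner vertices and a vertex of each fine face. Two moves \emph{conflict} if their cores intersect. Moves without conflicts have disjoint tiles, and none of them removes a boundary vertex of another. Only deletion moves add edges between existing vertices. If two of them add the same edge, then both deleted vertices are common neighbors of its ends, so the moves conflict by ($*$). Hence any set of moves without conflicts can be made simultaneously, and the result is a triangulation. Each face outside the moves becomes a tile by itself.

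A tile is determined by one of finitely many patterns and the position of one of its faces. So all moves and conflicts can be listed by a search of constant depth from each face, and the conflict graph has bounded degree. Number the moves. For a conflict between $x<y$, let its \emph{type} be the position of $y$ in the adjacency list of $x$ together with the position of $x$ in that of $y$. The conflicts of one type form disjoint increasing paths, which we 2-color by list ranking. Combining the types gives a proper coloring of the conflict graph with $O(1)$ colors. We make the moves of a largest color class, and build $G'$ by prefix sums.
\end{proof}

Iterating Lemma~\ref{lem:step}, we obtain triangulations $G_0,G_1,\ldots,G_L$ on one sphere, where $L=O(\log n)$ and $G_L$ has constant size. This has cost $O(n)$ and takes $O(\log^2n)$ time. Only finitely many reducible discs can appear in Kempe tiles. The levels of their ring colorings are built into the algorithm, and we let $\tau\ge1$ be an upper bound on these levels.

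\section{Undoing the reductions with few Kempe changes}\label{sec:undo}

\subsection{Mixed triangulations}

The tiles between $G_i$ and $G_{i+1}$ have \emph{height} $i$. We treat faces of different $G_i$ as different objects. A tile $t'$ \emph{covers} a tile $t$ if a fine face of $t'$ is a coarse face of $t$. Each tile covers at most $D$ tiles and is covered by at most $D$ tiles.

A \emph{subproblem} consists of a set $Q$ of faces of some $G_j$ and a set $\cT$ of tiles with heights in $\{j-h,\ldots,j-1\}$. We require that every coarse face of a tile in $\cT$ is in $Q$ or is a fine face of a tile in $\cT$. Let $F$ be the set of vertices that lie both on a face in $Q$ and on a face of $G_j$ outside $Q$. We call these vertices \emph{frozen}. They are not inner vertices of any tile in $\cT$.

Each tile of $\cT$ is \emph{waiting}, \emph{open}, or \emph{finished}. The \emph{front} consists of the unfinished tiles that are not covered by an unfinished tile. Initially all tiles are waiting, and the faces in $Q$ are \emph{present} and colored. We allow three operations.
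\begin{itemize}
\item \emph{Open} a waiting tile of the front: replace its coarse faces by its fine faces, and leave the new inner vertices uncolored.
\item \emph{Fill} an open tile: extend the coloring of its boundary to its fine faces, if this is possible. The tile is then finished. A plain tile can be filled immediately after it is opened, and we always do so.
\item Make a Kempe change in the graph $H$ induced by the colored vertices of the present faces, without changing the color of a frozen vertex.
\end{itemize}

When a tile is opened, all its coarse faces are present, and it is redrawn without changing its boundary. So the present faces always form a plane graph on the part of the sphere occupied by $Q$. It does not matter to us whether this graph is simple. Tiles in the front occupy disjoint sets of present faces, and an inner vertex of a tile lies only on faces of that tile. So all boundary vertices of front tiles are colored, as are the inner vertices of waiting front tiles. Each open Kempe tile is a face of $H$, which we call a \emph{hole}. Its boundary walk gives a coloring of the ring of its disc, and the level of this coloring is the \emph{level} of the hole.

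\subsection{Frozen vertices}

A chain is \emph{frozen} if it contains a frozen vertex. It \emph{meets} a hole if it contains a boundary vertex of the hole. The counting in the next proof is similar to that in \cite[Lemma 12]{linear}. The additional idea is to route a virtual chain through another hole.

\begin{lemma}\label{lem:frozen}
All but at most $33|F|$ of the holes of positive level have an improving Kempe change that swaps no frozen chain.
\end{lemma}

\begin{proof}
We first check that a hole of positive level has an improving change in any colored plane graph of which it is a face, even if its boundary walk is not a cycle. Draw the ring as a cycle inside the hole. Give each ring vertex $\rho$ the color of its image $v$, and join $\rho$ to $v$ by three paths of length two whose middle vertices have the three other colors. For every pairing, $\rho$ is in the chain of $v$, and no two old chains have been merged. The ring is now a facial cycle, so the definition of level supplies the change.

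Fix a pairing $\theta$, and let $f\le|F|$ be the number of frozen $\theta$-chains. Contract each of them to a vertex. Place a vertex in each hole and join it to the frozen $\theta$-chains that meet the hole. This gives a simple bipartite planar graph. So at most $2f$ holes meet three or more frozen $\theta$-chains. The holes that meet exactly two define a simple planar graph on the frozen $\theta$-chains, so they give at most $3f$ different pairs of chains. Call a hole \emph{pinned} if, for some $\theta$, it meets at least three frozen $\theta$-chains, or it meets exactly two and at most two other holes meet exactly the same two. At most $3(2|F|+9|F|)=33|F|$ holes are pinned.

Let $t$ be a hole of positive level that is not pinned. Consider each pairing $\theta$ for which $t$ meets two frozen $\theta$-chains with the same pair of colors, say $\{1,2\}$. At least three other holes meet both chains. Choose one, using different holes for different pairings, and connect the two chains through it by a new path colored alternately 1 and 2. The enlarged graph is plane and colored, and $t$ is still a face, so it has a Kempe change that is improving for $t$. Let $\theta$ be its pairing.

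Restrict this change to $H$. Frozen $\theta$-chains that meet $t$ and have the same pair of colors are either all swapped or all left alone. If they are swapped, reverse the decision on every chain with this pair of colors. This only permutes the colors of the result, so the change is still improving. Finally, cancel the swaps on all chains that do not meet $t$. No frozen chain is now swapped.
\end{proof}

\subsection{Choosing the Kempe changes}

\paragraph{Candidates.}
Suppose the chains of each pairing have distinct names in $\{1,\ldots,N\}$. We use a standard small sample space, obtained by reducing modulo a prime as in \cite{FKS} and applying a random polynomial. The spaces of \cite{NN} would serve equally well.

A \emph{candidate} consists of a pairing $\theta$, a prime $\pi$ among the first $306\lceil\log N\rceil$ odd primes, and a polynomial $g$ of degree at most 17 over $\mathbb Z_\pi$. It swaps the $\theta$-chain with name $x$ if this chain meets a hole, is not frozen, and $g(x)\in\{0,\ldots,\pi-1\}$ is odd. There are $\log^{O(1)}N$ candidates.

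Choose $\theta$, then $\pi$, then $g$ uniformly at random. A hole meets at most 18 chains of a pairing. The product of the at most $\binom{18}2=153$ differences of their names has at most $153\log N$ prime factors. So with probability at least $1/2$ the names are distinct modulo $\pi$. In that case their values under $g$ are independent and uniform, and each value has either parity with probability at least $1/3$. Hence every hole that has an improving change swapping no frozen chain is improved with probability at least
\[
p=\tfrac13\cdot\tfrac12\cdot3^{-18}.
\]

\paragraph{Phases.}
Put $\lambda=2D$, and give a tile of height $j-h+r$ the \emph{weight} $\lambda^r$. A \emph{phase} does the following.
\begin{enumerate}
\item Open all waiting tiles of the front, and fill all open tiles that can be filled. Declare the remaining open tiles \emph{live}.
\item Perform $\tau$ \emph{rounds}. In each, apply a candidate that maximizes the total weight of the live holes it improves. Holes that are not improved stop being live. Live holes that have reached level 0 are filled.
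\end{enumerate}
A tile that enters the front during a phase waits for the next phase.

\begin{lemma}\label{lem:phases}
Consider a subproblem, in any state, with $|Q|+|\cT|=M\le N$, with vertex names at most $N$, and with $h=O(\log N)$. After $O(\log N)$ phases, only $O(|F|\lambda^h)$ tiles are unfinished. In particular, all are finished if $F=\emptyset$. The phases take $O(\log^2N)$ time with $M\log^{O(1)}N$ processors and $O(\log N)$-bit numbers.
\end{lemma}

\begin{proof}
Let $\Phi$ be the total weight of the front. Every unfinished tile is reached from the front by a sequence of coverings, and a tile of weight $\lambda^r$ reaches at most $1+D+\cdots+D^r\le\lambda^r$ tiles. So at most $\Phi$ tiles are unfinished. When a tile of weight $\lambda^r$ is finished, the tiles that it releases to the front have total weight at most $D\lambda^{r-1}=\lambda^r/2$. So a phase that finishes tiles of total weight $w$ lowers $\Phi$ by at least $w/2$.

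Consider a phase that starts with front weight $\Phi$. Let $w_s$ be the weight of the tiles of this front that are finished or live after $s$ rounds, so $w_0=\Phi$. By Lemma~\ref{lem:frozen}, the live holes with no permitted improving change weigh at most $33|F|\lambda^h$. The best candidate does at least as well as a random one, so
\[
w_{s+1}\ge p\,w_s-33|F|\lambda^h .
\]
A hole that is improved $\tau$ times has been filled. So the weight finished in the phase is
\[
w_\tau\ge p^\tau\Phi-33\tau|F|\lambda^h .
\]
As long as $\Phi\ge66\tau p^{-\tau}|F|\lambda^h$, this is at least $p^\tau\Phi/2$, and the phase multiplies $\Phi$ by at most $1-p^\tau/4$. Initially $\Phi\le M\lambda^h=N^{O(1)}$. Also, $\Phi$ is an integer and never increases. This proves the bound on the number of phases.

In a round, we find the chains of the three pairings by computing components, and name each chain by one of its vertices. We assign a processor to each combination of a live hole and a candidate. It evaluates the candidate on at most 18 names, in $O(\log N)$ time using additions and comparisons, and looks up the new level. We then sum the weights for each candidate and apply the best one. So a round takes $O(\log N)$ time.
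\end{proof}

Applied to the whole hierarchy, with $Q$ the set of faces of $G_L$, Lemma~\ref{lem:phases} colors $G_0$ using $O(\log n)$ Kempe changes in total. This already gives time $O(\log^2n)$, with work $n\log^{O(1)}n$.

\section{Reducing the work to linear}\label{sec:work}

Let $n'=n/\log^cn$ for a sufficiently large constant $c\ge2$. All general operations in this section will number $O(n'\log^{c_0}n)$, where $c_0$ does not depend on $c$. So their cost is $O(n)$ if $c\ge c_0+1$. Let $I$ be the first index for which $G_I$ has at most $n'$ vertices. Then $I=O(\log\log n)$, so
\[
k=\lambda^I=\log^{O(1)}n .
\]
There are $O(n')$ tiles of height at least $I$. We color $G_L$ by brute force, and then color $G_I$ by Lemma~\ref{lem:phases} with general operations. This takes $O(\log^2n)$ time. It remains to finish the tiles of height less than $I$.

\subsection{Finishing most tiles within pieces}\label{sec:pieces}

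Apply Lemma~\ref{lem:division} with parameter $k$ to the dual of $G_I$, using general operations. This partitions the faces of $G_I$ into $q=O(n')$ \emph{pieces} of size $k^{O(1)}$. The edges between faces in different pieces are \emph{cut edges}, and their number is $\beta=O(n'/k)$.

A piece $Q$ \emph{owns} its faces. Going down through the heights, $Q$ owns a tile if it owns all coarse faces of that tile, and it then also owns the fine faces. The piece and the tiles it owns form a subproblem with $h=I$. Let $F_Q$ be its set of frozen vertices. Each vertex in $F_Q$ is an end of a cut edge that has a side in $Q$, so $\sum_Q|F_Q|=O(\beta)$.

We run the phases of Lemma~\ref{lem:phases} on all these subproblems independently. They share only frozen vertices and cut edges, and the frozen vertices keep their colors. So together the results form a valid state of the subproblem that consists of all faces of $G_I$ and all tiles of height less than $I$.

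\begin{lemma}\label{lem:few}
In this state, only $O(n')$ tiles are unfinished.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:phases}, the number of unfinished owned tiles is $O(\sum_Q|F_Q|\lambda^I)=O(\beta k)=O(n')$.

Let $u_i$ be the number of unowned tiles of height $i<I$, and put $u_I=0$. At most $Du_{i+1}$ tiles of height $i$ have an unowned coarse face. Any other unowned tile has coarse faces with different owners. As the tile is connected, two such faces share an edge inside it. An edge of a face owned by $Q$ is an edge of $G_I$ or was drawn inside a tile owned by $Q$. In the latter case it cannot border a face with another owner. So our edge is a cut edge. A cut edge lies in at most one tile of each height. Thus $u_i\le Du_{i+1}+\beta$, and $\sum_iu_i\le\beta\lambda^I=O(n')$.
\end{proof}

\paragraph{Local names.}
Each subproblem has at most $k^{O(1)}$ tiles, faces, and vertices, and their total size is $O(n)$. Fix $N=\log^{O(1)}n$, at least $\log n$ and at least a large constant times the size of every subproblem. To use Lemma~\ref{lem:packing}, we must describe each subproblem with local names of $O(\log N)$ bits.

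For the faces and vertices of $G_I$, we get such names by sorting with general operations. Now suppose that the owned faces of $G_{i+1}$ are listed piece by piece, with local names for their vertices. Each tile of height $i$ reads the owners of its coarse faces, and an owned tile is represented in the list by its first coarse face. Prefix sums over the list give fresh local names to these tiles, their fine faces, and their new inner vertices, and produce the list of owned faces of $G_i$. Boundary vertices keep the names they have on the coarse faces. This takes $O(1)$ passes whose size is linear in the order of $G_i$. Finally, we merge the $I$ lists piece by piece, computing offsets from the $qI$ block lengths. The total cost is $O(n)$, and the time is $O(I\log n)$.

The algorithm of Lemma~\ref{lem:phases} is a local routine for these inputs. By Lemma~\ref{lem:packing}, we run it on all pieces at cost $O(n)$ in $O(\log n)$ time. We unpack the resulting states and colors, and translate back to the global names.

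\subsection{Finishing the remaining tiles}

We now continue with Lemma~\ref{lem:phases} on the whole sphere, where nothing is frozen. So $O(\log n)$ further rounds finish all tiles. We will implement each round at cost $O(n/\log n)$, apart from general operations, and in $O(\log n)$ time. As in \cite{linear}, this uses tables for planar graphs of logarithmic size. Here the tables only have to report connections and swap colors.

\paragraph{Static faces.}
Call a face \emph{static} if it is a fine face of a tile of height 0 that was finished in Section~\ref{sec:pieces}. It remains present and fully colored to the end. Every other face that is present now or later is a fine or coarse face of one of the $O(n')$ unfinished tiles. We call the faces of these tiles \emph{dynamic}.

Let $S_Q$ be the set of static faces owned by the piece $Q$. A vertex of $S_Q$ is a \emph{terminal} if it is in $F_Q$ or on a dynamic face. Then $S_Q$ meets the other present faces only in terminals. Summed over all pieces, there are $O(\beta+n')=O(n')$ terminals. There are also only $O(n')$ edges with exactly one side in their $S_Q$, since each is a cut edge or lies on a dynamic face.

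It suffices to support two operations on all the $S_Q$ together.
\begin{itemize}
\item \emph{Query:} given $\theta$, report the partition of the terminals of $S_Q$ into $\theta$-chains of $S_Q$.
\item \emph{Update:} given $\theta$ and a bit for each terminal, constant on the classes of this partition, swap the $\theta$-chains of $S_Q$ whose terminals have bit 1.
\end{itemize}
Indeed, three queries and the present dynamic faces determine how the chains of the whole graph partition the terminals and the colored dynamic vertices. This includes every chain that meets a hole. So we can choose the best candidate as in Lemma~\ref{lem:phases}, in $O(\log n)$ time with $n'\log^{O(1)}n$ general operations. We apply it directly to the dynamic vertices, and to the static faces by one update.

\paragraph{Parts and portals.}
Queries and updates will use two fixed local routines, described below, that compute components. Let $a$ be a constant for which Lemma~\ref{lem:packing} holds for both. Apply Lemma~\ref{lem:division} with parameter $\lceil\log^aN\rceil$ to the dual graph of $S_Q$. This splits $S_Q$ into \emph{parts} with $\log^{O(1)}N$ faces each. Every part gets its own copies of its vertices. A copy is a \emph{portal} if the vertex is a terminal or lies in another part of $S_Q$.

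Consider a portal $v$ of a part. If all present faces at $v$ are in this part, then $v$ is a terminal with only one copy. Otherwise $v$ is an end of an edge with exactly one side in the part. That edge separates two parts or has exactly one side in $S_Q$. So the total number of portals is
\[
P=O(n/\log^aN+n').
\]

\paragraph{Cells.}
Let $\ell=\Theta(\log n)$, with a small constant. Give a part with $f$ faces and $b$ portals the load $f/\ell+b/B$, which is at most 1. Within each piece, use prefix sums to group consecutive parts into \emph{cells} of load at most 2, so that the number of cells is at most the total load plus one. A cell has at most $2\ell$ faces and $2B$ portals. Since $a\ge1$, the total number of cells is
\[
O(n/\ell+P/B+q)=O(n/\log n).
\]

A connected planar graph with $e$ edges has an $O(e)$-bit code, from which the graph and an ordering of its vertices can be recovered; encoding and decoding take polynomial time \cite{Turan,KW}. We encode each part, component by component, and add one bit per vertex to mark the portals. The concatenated codes describe a cell with $O(\ell)$ bits. Its colors take another $O(\ell)$ bits, and we choose $\ell$ so small that all of this fits in our table indices.

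The parts are small enough for a single processor to encode one in $\log^{O(1)}N$ time. So computing the parts, cells, and codes is a local routine. We run it once and pack the codes and colors, at cost $O(n)$. For each piece we also store a packed array that lists its portals cell by cell. For each portal, it gives the local name of the vertex, the position where its cell begins, and whether it is a terminal.

\paragraph{Queries.}
For each cell, one look-up on its code, its colors, and $\theta$ returns, for every portal, the first portal of the cell in the same $\theta$-chain. The answer consists of at most $2B$ numbers. We concatenate the answers into one packed array per piece. To do so, we shift each answer to its precomputed offset, where it overlaps $O(1)$ words, and add up the contributions to each word by prefix sums.

The first local routine takes this array and the stored array of portals. It identifies copies of the same vertex, computes components, and outputs a representative terminal for each terminal. We unpack only this output.

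\paragraph{Updates.}
We pack the bits of the terminals. The second local routine computes the same components and gives every portal the bit of a terminal in its component, or 0 if there is none. Each cell extracts the bits of its own portals from $O(1)$ words. One look-up on its code, its colors, $\theta$, and these bits returns its new colors. All copies of a vertex are in the same component, so they keep equal colors.

\paragraph{Accounting.}
A query or an update takes $O(\log n)$ time. The look-ups, concatenation, and handling of terminals cost $O(n/\log n)$. By Lemma~\ref{lem:packing}, the local routines cost
\[
O\big((P/\log n+q)\log^aN\big)=O(n/\log n+n'\log^aN)=O(n/\log n).
\]
The table entries are computed by decoding a cell and searching it, in $O(\log^2n)$ time each. So the $O(\log n)$ rounds have total cost $O(n)$ and take $O(\log^2n)$ time.

When all tiles are finished, the present faces are those of $G_0$, and they are properly colored. We unpack the cells, and each vertex reads its color from one incident face. Altogether the algorithm makes $\log^{O(1)}n$ passes, has cost $O(n)$, and takes $O(\log^2n)$ time. This proves Theorem~\ref{thm:parallel} and, by Lemma~\ref{lem:pointer}, Theorem~\ref{thm:pointer}.

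\appendix

\section{Computing divisions in parallel}\label{app:division}

We prove Lemma~\ref{lem:division}. The first half is the clustering of Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak \cite{CHW}. The second uses fundamental cycles as in Lipton and Tarjan \cite{LT}. Every step is a standard subroutine taking $O(\log N)$ time.

\paragraph{Clusters of small diameter.}
We maintain a partition of the vertices into clusters, each with a spanning tree, starting from single vertices. Contract the clusters and merge parallel edges by sorting. This gives a simple planar graph in which the weight of an edge is its multiplicity. Let $W$ be the total weight.

Each non-isolated cluster marks its heaviest incident edge, with ties broken by a fixed order of the edges. The marked edges form a forest. A planar graph has an orientation with outdegree at most 5, and an edge is marked at most twice, so the forest has weight at least $W/10$. Root its trees, and split its edges by the parity of the depth of their parent ends. Each of the two classes forms disjoint stars, and one has weight at least $W/20$. Merge the clusters along these stars, joining their spanning trees by one original edge per star edge.

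If the spanning trees had diameter at most $d$, the new ones have diameter at most $3d+2$. After $O(\log k)$ iterations, at most $m/k$ edges join different clusters, and all spanning trees have diameter at most some $d=k^{O(1)}$, where we take $d\ge1$.

\paragraph{Splitting a cluster.}
Let a cluster with at least two vertices induce the plane graph $H$, with spanning tree $T$. In each face of $H$, add a vertex joined to every corner, and attach it to $T$ by one of the new edges. All faces are now triangles. The edges outside $T$ form a spanning tree $T^*$ of the dual, with $O(|H|)$ nodes and maximum degree at most 3.

Put $r=kd$. From the subtree sizes of $T^*$, we can select $O(|H|/r)$ edges whose removal leaves subtrees with $O(r)$ nodes each \cite{GMT}. Assign each vertex of $H$ to the subtree containing one of its incident triangles. This partitions the cluster into sets of size $O(r)=k^{O(1)}$.

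Suppose an edge of $H$ joins different sets. Its ends share a triangle, so one end $v$ is incident with triangles in two different subtrees. Some removed edge lies on the path of $T^*$ between these triangles. Its fundamental cycle with respect to $T$ separates them, and therefore passes through $v$. Each fundamental cycle has at most $d+3$ vertices, and $H$ has maximum degree at most 3. So $O(d|H|/r)=O(|H|/k)$ edges of $H$ join different sets. Summing over the clusters proves the lemma. \qed

\section{Discs with short rings}\label{app:birkhoff}

We prove Lemma~\ref{lem:birkhoff}, following Birkhoff's argument \cite{Birkhoff} and using 4CT. Let $S$ be the set of colorings of the ring $R$ that have level 0, and let $X$ be the set of those with level $\infty$. The two sets are disjoint and closed under permutations of the colors. We assume $X\ne\emptyset$, and show that $|R|=5$ and that $S$ contains all colorings with three colors.

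Let $Y$ be $S$ or $X$. Every member of $Y$ extends to a coloring of a plane graph, with $R$ as a facial cycle, in which every Kempe change keeps the ring coloring in $Y$. For $S$ this graph is $K$. For $X$ it is supplied by the definition of level, since the finite levels are bounded. Suppose that, for some pairing, the ring consists of four arcs whose colors alternate between the two pairs. By planarity, some two opposite arcs lie in different chains. Swapping the colors on either one of these two arcs gives another member of $Y$.

Since $R$ has no chords, we can identify two non-consecutive ring vertices outside $K$, or add edges or a vertex there, without creating a loop. We apply 4CT to such graphs to find members of $S$.

\paragraph{Rings of length 3 and 4.}
A triangle has one coloring up to permutation, and it is in $S$. So $|R|\ne3$. A coloring of a 4-cycle is determined up to permutation by which of the two opposite pairs of vertices have equal colors. For a suitable pairing, each vertex is an arc. Swapping one vertex changes the status of its opposite pair and preserves the status of the other. So, for one of the opposite pairs, $X$ contains all colorings in which its colors are equal, or all in which they differ. Identifying or joining this pair shows that one of these colorings is in $S$. So $|R|\ne4$.

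\paragraph{Rings of length 5.}
Identify the colors with $\mathbb Z_2^2$, index the ring edges by $\mathbb Z_5$, and label each edge with the sum of the colors of its ends. The labels are nonzero and sum to zero. So one label occurs three times and the other two occur once each. Up to permutation, the coloring is determined by the unordered pair $ij$ of the edges with unique labels. It uses three colors exactly when $i$ and $j$ are consecutive.

Take the pairing in which the ends of edge $i$ form a pair. The other four edges separate four arcs, and one of the two arcs next to edge $j$ can be swapped alone. This gives the following rule for $Y=S$ and $Y=X$:
\begin{itemize}
\item[($\dagger$)] if $ij\in Y$, then $ij'\in Y$ for one of the two neighbors $j'$ of $j$ in the cyclic order on $\mathbb Z_5\setminus\{i\}$.
\end{itemize}
The set $S$ meets each of the following sets and their rotations, so $X$ contains none of them:
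\begin{itemize}
\item $\Pi=\{01,12,23,34,40\}$, by adding a vertex adjacent to the whole ring;
\item $\{40,01,41\}$, by identifying the ends of the path formed by edges 2 and 3;
\item $\{01,02,41,42\}$, by joining the ends of the path formed by edges 4 and 0, and the ends of the path formed by edges 1 and 2.
\end{itemize}
Suppose $X$ meets $\Pi$. After a rotation, $01\in X$ and $12\notin X$. Rule ($\dagger$) with $i=1$ and $j=0$ gives $41\in X$, so $40\notin X$ by the second set. Rule ($\dagger$) with $i=0$ and $j=1$ now gives $02\in X$, and with $i=4$ and $j=1$ it gives $42\in X$. So $X$ contains the third set, a contradiction.

Thus $X$ contains only non-consecutive pairs. By ($\dagger$), if it contains $\{i,i+2\}$, then it contains $\{i,i+3\}$, and so it contains all five of them. Hence $S\subseteq\Pi$. By ($\dagger$) again, if $S$ contains $\{i,i+1\}$, then it contains $\{i,i-1\}$. Since $S$ is nonempty, $S=\Pi$. \qed

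\end{document}
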